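\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}_{\mathbb{R}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hJ}{\widehat{J}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A criterion for invariance of the Collet-Eckmann condition]{A necessary and sufficient criterion for the topological invariance of the Collet-Eckmann condition}
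\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{One-dimensional map, Collet-Eckmann condition, topological invariance, Lyapunov exponent}

\begin{abstract}
For interval maps with several critical points, the Collet-Eckmann condition can be lost under conjugacy, although it is known to survive under subexponential recurrence. We determine exactly when it survives. To the critical orbits of a topologically exact Collet-Eckmann map we attach signed invariant measures, which depend only on the combinatorics and on a choice of critical orders. All smooth conjugate maps with these orders are Collet-Eckmann if and only if the measures are positive and nonzero. We also characterize the conjugacy classes containing at least one Collet-Eckmann map, and we show that subexponential recurrence need only be assumed between distinct critical points. This last result holds for rational maps as well.
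\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Put $I=[0,1]$. By a \emph{multimodal} map we mean a continuous map $f:I\to I$ that is piecewise strictly monotone, with finitely many pieces, and is not injective. When $f$ is differentiable, $\Crit(f)$ stands for the set of zeros of $Df$, and the points of $f(\Crit(f))$ are the \emph{critical values}.

\begin{definition}
A differentiable multimodal map $f$ is \emph{Collet-Eckmann} (CE) if it has only hyperbolic repelling periodic points and each critical value $v$ satisfies
$$\liminf_{n\to\infty}\frac1n\log|Df^n(v)|>0.$$
\end{definition}

The condition goes back to \cite{ColEck83}. Nowicki and Przytycki \cite{NowPrz98}, using \cite{NowSan98}, proved that it is a conjugacy invariant of $S$-unimodal maps. With several critical points this is false \cite[Appendix~C]{PrzRivSmi03}, see also \cite{Mih08}. What is invariant is the weaker Topological Collet-Eckmann (TCE) condition, recalled in Section~\ref{sec:prelim}.

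Invariance of CE has been recovered by restricting the recurrence of the critical orbits. Luzzatto and Wang \cite{LuzWan06}, following Sands \cite{San95}, assumed slow recurrence in the mean. Li \cite{Li17} assumed only that the critical orbits approach the critical set subexponentially; see also Bylund \cite{Byl22} for rational maps. In another direction, Przytycki \cite{Prz00} showed for rational maps that TCE implies CE if no critical orbit in the Julia set accumulates on a different critical point. All of these conditions are sufficient ones.

Here we give a condition that is both necessary and sufficient. The proof has two parts. The first is a formula for the Lyapunov exponents of a critical value, as integrals of $\log|Df|$ against combinatorially defined signed measures. The second is a construction of smooth maps in a given conjugacy class whose derivative is prescribed almost arbitrarily.

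We work in the same class as \cite{Li17}. Let $\sA$ consist of the $C^1$ multimodal maps $f$ with the following properties: all periodic points are hyperbolic repelling; $f$ is $C^3$ off $\Crit(f)$; and near each critical point $c$ one has $|\psi\circ f|=|\phi|^{\ell_c}$, for a real number $\ell_c>1$, the \emph{order} of $c$, and $C^3$ diffeomorphisms $\phi,\psi$ of $\mathbb R$ with $\phi(c)=\psi(f(c))=0$. Conjugacies between maps of $\sA$ are always required to preserve the critical set.

\subsection{Statement of results}
A map $f$ is \emph{topologically exact} if each nonempty open set is sent onto $I$ by some iterate. For such a map in $\sA$, put $\cC=\Crit(f)$. A \emph{choice of orders} is any family $\ell=(\ell_c)_{c\in\cC}$ of numbers greater than $1$, not necessarily the orders of $f$. We write $[f]_\ell$ for the set of maps in $\sA$ that are conjugate to $f$ by some $h$ such that $h(c)$ has order $\ell_c$ for all $c\in\cC$.

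\begin{definition}
The map $f$ is \emph{exponentially recurrent with rate $\beta>0$} if
\begin{equation}\label{e:rec}
\inf_{n\ge1}e^{\beta n}|f^n(c)-c'|>0
\end{equation}
for all $c,c'\in\cC$. It is \emph{exponentially recurrent} if this holds for some $\beta$. The orbit of $c$ \emph{approaches $c'$ subexponentially} if \eqref{e:rec} holds for every $\beta>0$.
\end{definition}

Every topologically exact CE map in $\sA$ is TCE and exponentially recurrent, see Section~\ref{sec:prelim}.

The \emph{covering time} of a compact interval $J\subset I$ is
$$\tau(J)=\min\{n\ge0: f^n(J)=I\},$$
with $\tau(J)=\infty$ if $J$ is a point. For $x\in I$ put $p(x)=\max_{c\in\cC}\tau([x,c])$, and let $c(x)$ be a point at which the maximum is attained. This point is unique when $p(x)$ is large.

Along the orbit $x_k=f^k(x)$ write $p_k=p(x_k)$. The times $k$ with $i<k<i+p_i$ form the \emph{bound period} of $i$. Given an integer $N$, call $i$ \emph{deep} if $p_i\ge N$. For a choice of orders $\ell$, define weights and measures
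\begin{equation}\label{e:weights}
w^N(m,k)=\prod_{\substack{m\le i<k<i+p_i\\ p_i\ge N}}\frac1{\ell_{c(x_i)}},
\qquad
S^N_{m,t}=S^N_{m,t}(x)=\sum_{m\le k<t}w^N(m,k)\,\delta_{x_k}.
\end{equation}
Let $b(n)$ be the largest of the numbers $n$ and $i+p_i$, $i<n$. For $k\ge b(n)$ we have $w^N(0,k)=w^N(n,k)$. Hence, when $b(n)<\infty$, the signed measure
$$V^N_n=S^N_{0,t}-S^N_{n,t}\qquad(t\ge b(n))$$
does not depend on $t$. It gives positive weight to the times before $n$, and negative weight to the later times lying in the bound period of a deep time $i<n$.

\begin{definition}
Let $f$ be topologically exact, TCE and exponentially recurrent. An \emph{$\ell$-limit measure} of $f$ is a weak$^*$ limit
$$\nu=\lim_{N\to\infty}\ \lim_{j\to\infty}\frac1{n_j}V^N_{n_j},$$
where $n_j\to\infty$ and $V^N_n$ is formed along the orbit of a critical value.
\end{definition}

We will see that every sequence of times has a subsequence along which these limits exist, and that $\nu$ is a finite signed invariant measure. The definition uses only $\ell$ and the topological dynamics of $(f,\cC)$.

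\begin{theorem}\label{thm:main}
Let $f\in\sA$ be topologically exact and CE, or more generally topologically exact, TCE and exponentially recurrent. For every choice of orders $\ell$ the set $[f]_\ell$ is nonempty, and the following are equivalent.
\begin{enumerate}[1.]
\item Every map in $[f]_\ell$ is CE.
\item Every $\ell$-limit measure of $f$ is a nonzero positive measure.
\end{enumerate}
If some $\ell$-limit measure is not positive, then some map in $[f]_\ell$ has a critical value with negative lower Lyapunov exponent.
\end{theorem}

Thus, among topologically exact maps, CE together with property~2 for all $\ell$ is the weakest topologically invariant condition that implies CE. The next theorem gives a sufficient condition that is easy to check. It puts no restriction on the returns of a critical point to itself.

\begin{theorem}\label{thm:cross}
Let $f\in\sA$ be topologically exact and TCE, and let $c$ be a critical point whose orbit approaches every critical point $c'\ne c$ subexponentially. Then
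$$\liminf_{n\to\infty}\frac1n\log|Df^n(f(c))|>0.$$
Consequently, CE together with subexponential approach between distinct critical points is a conjugacy invariant of topologically exact maps in $\sA$.
\end{theorem}

The polynomial, stretched exponential and subexponential recurrence conditions are conjugacy invariants of topologically exact TCE maps, by Lemma~\ref{l:smooth}(1). So Theorem~\ref{thm:cross} contains \cite[Theorems~1.1--1.3]{Li17}. It also contains the unimodal theorem for topologically exact maps, since the hypothesis on $c$ is then empty.

We also determine the classes that contain at least one CE map.

\begin{theorem}\label{thm:some}
A topologically exact map in $\sA$ is conjugate to a CE map in $\sA$ if and only if it is TCE and exponentially recurrent.
\end{theorem}

Finally, the subexponential rate in Theorem~\ref{thm:cross} cannot be replaced by any exponential rate, and yet it is not necessary.

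\begin{theorem}\label{thm:examples}
\begin{enumerate}[1.]
\item For each $\beta>0$ there are two conjugate, topologically exact $C^\infty$ maps in $\sA$, with all critical points of order $2$, such that the first is CE and exponentially recurrent with rate $\beta$, and the second is not CE.
\item There is a topologically exact map in $\sA$ all of whose conjugates in $\sA$ are CE, and which has critical points $c\ne c'$ such that the orbit of $c$ does not approach $c'$ subexponentially.
\end{enumerate}
\end{theorem}

\begin{remark}
The CE map produced in Theorem~\ref{thm:some} has orders close to~$1$. We do not decide when a given $[f]_\ell$ contains at least one CE map. The maps we construct are $C^\infty$ when the orders are even integers, but they are not real analytic.
\end{remark}

\begin{remark}
Bound periods are due to Benedicks and Carleson \cite{BenCar85}, and topological versions of them are used in \cite{San95,LuzWan06}. Inequality \eqref{e:B} below is a variant of an estimate of Denker, Przytycki and Urba\'nski \cite{DenPrzUrb96}. The construction of Section~\ref{sec:real} is a form of Thurston's pull-back, in the spirit of \cite[Section~II.4]{dMvS93}. The examples use a competition between two multipliers, as in \cite[Appendix~C]{PrzRivSmi03} and \cite[Proposition~1]{BruLuz06}.
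\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} gathers the basic estimates on covering times and weights. The formula for Lyapunov exponents is proved in Section~\ref{sec:formula}, and the smooth maps are constructed in Section~\ref{sec:real}. The four theorems are deduced in Section~\ref{sec:proofs}. Appendix~\ref{sec:rational} extends Theorem~\ref{thm:cross} to rational maps.

\section{Preliminaries}\label{sec:prelim}

From now on, intervals are compact, nondegenerate and contained in $I$, except that $[x,c]$ may be a point. We put $d(J)=-\log|J|$ and $a_+=\max\{a,0\}$. The symbol $\asymp$ means comparability up to multiplicative constants.

\subsection{The Topological Collet-Eckmann condition}
A map $f\in\sA$ is \emph{TCE} if there are $r,M,\theta>0$ with the following property. For each $x\in I$, consider the integers $n$ such that at most $M$ of the pull-backs of $B(f^n(x),r)$ along $x,\dots,f^{n-1}(x)$ contain a critical point. Then these integers have lower density at least $\theta$. This condition is preserved by conjugacies.

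We say that $f$ has \emph{exponential shrinking of components} if there are $r,C,\lambda>0$ such that, for $|J|\le r$ and $n\ge1$, all components of $f^{-n}(J)$ have length at most $Ce^{-\lambda n}$. We use the following result of Rivera-Letelier, in the form quoted in \cite[Lemma~2.1]{Li17}.

\begin{lemma}[{\cite[Corollaries A and C]{Riv20}}]\label{l:RL}
For a topologically exact map in $\sA$, TCE is equivalent to exponential shrinking of components, and both follow from CE.
\end{lemma}

\subsection{Covering times}
Let $f$ be a Lipschitz, topologically exact multimodal map, and let $\cC$ be a finite set containing its turning points. The definitions of $\tau$, $p$, $c(x)$ and \eqref{e:weights} make sense for the pair $(f,\cC)$.

We have $\tau(f(J))=\tau(J)-1$ for $J\ne I$. By exactness and compactness, $\tau$ is bounded on intervals whose length is bounded below. If $e^\Lambda\ge\Lip(f)$, then
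\begin{equation}\label{e:lip}
d(J)\le\Lambda\tau(J).
\end{equation}
Put $q=\max\{\tau(J):|J|\ge1/2\}$. If two intervals cover $I$, one of them has length at least $1/2$. So for intersecting intervals $J$ and $J'$,
\begin{equation}\label{e:union}
\min\{\tau(J),\tau(J')\}-q\le\tau(J\cup J')\le\min\{\tau(J),\tau(J')\}.
\end{equation}
When a point $x\in J$ is specified, we write $\hJ=J\cup[x,c(x)]$.

\begin{definition}
The pair $(f,\cC)$ is a \emph{model} if there is $B$ such that for every orbit and every $t\ge1$,
\begin{equation}\label{e:B}
\sum_{0\le i<t}\min\{p_i,t-i\}\le Bt.
\end{equation}
\end{definition}

Now let $f\in\sA$ be topologically exact, with $\cC=\Crit(f)$ and with its own orders. Since $|Df(y)|\asymp|y-c|^{\ell_c-1}$ near each critical point $c$, we have, uniformly in $x\in J$,
\begin{equation}\label{e:nonflat}
\frac{|f(J)|}{|J|}\asymp\sup_J|Df|\asymp|\hJ|^{\ell_{c(x)}-1}.
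\end{equation}
Applying this to $J$ and to $\hJ$ gives
\begin{equation}\label{e:step}
d(J)=d(f(J))-\Big(1-\frac1{\ell_{c(x)}}\Big)\,d(f(\hJ))+O(1).
\end{equation}
We write $\chi_f(\mu)=\int\log|Df|\,d\mu$ and $\phi_A=\max\{\log|Df|,-A\}$. The function $\phi_A$ is continuous.

\begin{lemma}\label{l:smooth}
Let $f\in\sA$ be topologically exact and TCE. There are $\lambda,C>0$ such that the following hold.
\begin{enumerate}[(1)]
\item $\lambda\tau(J)-C\le d(J)\le\Lambda\tau(J)$ for every interval $J$.
\item For every finite positive invariant measure $\mu$, the functions $\log|Df|$ and $p$ are integrable, and $\chi_f(\mu)\ge\lambda\mu(I)$.
\item $(f,\Crit(f))$ is a model.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $n_0$ so that intervals with covering time at least $n_0$ have length at most $r$. If $\tau(J)>n_0$, apply exponential shrinking to $f^{\tau(J)-n_0}(J)$. The upper bound is \eqref{e:lip}.

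(2) Fix $A$ and $\eps>0$. For $x\in J$ and $t=\tau(J)$, uniform continuity of $\phi_A$ gives
$$\lambda t-C\le d(J)=\sum_{k<t}\log\frac{|f^{k+1}(J)|}{|f^k(J)|}\le\sum_{k<t}\phi_A(x_k)+\eps t+C_{A,\eps}.$$
For each $x$, the time $t$ can be taken arbitrarily large. By Birkhoff's theorem, $\int\phi_A\,d\mu\ge\lambda\mu(I)$. Now let $A\to\infty$. By (1) and non-flatness, $p\le C'(1+|\log|Df||)$ for some $C'$, so $p$ is integrable too.

(3) Take $J\ni x$ with $d(J)=\Lambda t$, so that $t\le\tau(J)=O(t)$. Put $J_i=f^i(J)$, with marked point $x_i$. Summing the logarithms of \eqref{e:nonflat}, we obtain
$$\sum_{i<t}(\ell_{c(x_i)}-1)\,d(\hJ_i)\le d(J_t)+O(t)=O(t).$$
By \eqref{e:union}, $\tau(\hJ_i)\ge\min\{p_i,t-i\}-q$. Now (1) gives \eqref{e:B}.
\end{proof}

By (1), a topologically exact TCE map is exponentially recurrent if and only if there is $Q$ with $p_k\le Q(k+1)$ along the orbit of each critical value. Similarly, the orbit of $c$ approaches $c'$ subexponentially if and only if $\tau([f^k(c),c'])$ is finite for $k\ge1$ and is $o(k)$. So both properties are conjugacy invariants of such maps. A CE map is exponentially recurrent, because for a critical value $v$,
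$$|Df(f^n(v))|=\frac{|Df^{n+1}(v)|}{|Df^n(v)|}\ge\mathrm{const}\cdot e^{-\Lambda n}.$$

\subsection{Weighted measures}

\begin{lemma}\label{l:weights}
Let $(f,\cC)$ be a model, and let $\ell$ be a choice of orders with $\max_c\ell_c\le\ell^*$.
\begin{enumerate}[(1)]
\item Every orbit has at most $Bt/N+N$ deep times in $[0,t)$.
\item For $0\le r<t$ we have $\sum_{r\le k<t}w^N(0,k)\ge(t-r)(\ell^*)^{-Bt/(t-r)}$.
\item Let $y_j\in I$, $n_j\to\infty$ and $t_j=O(n_j)$. Along a subsequence, the limit $\sigma^N=\lim_j n_j^{-1}S^N_{0,t_j}(y_j)$ exists for every $N$. As $N\to\infty$, the measures $\sigma^N$ increase to a finite invariant measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Each deep time $i\le t-N$ contributes at least $N$ to \eqref{e:B}. This gives (1).

Let $M_k$ be the number of bound periods containing $k$. Then $w^N(0,k)\ge(\ell^*)^{-M_k}$, and $\sum_{k<t}M_k\le Bt$ by \eqref{e:B}. Jensen's inequality gives (2).

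In (3), the subsequence comes from a diagonal argument. The weights are at most $1$ and are nondecreasing in $N$, so the $\sigma^N$ increase to a finite measure. Each deep time causes at most two changes of value in the sequence $k\mapsto w^N(0,k)$. By (1), for continuous $u$ we get
$$\int(u\circ f-u)\,d\sigma^N=O(\|u\|_\infty/N).$$
Hence the limit is invariant.
\end{proof}

We write $\Lim$ for $\lim_{N}\lim_j$. From now on we pass to subsequences without comment, so that all such limits exist. Since $S^N_{m,t}(x)=S^N_{0,t-m}(x_m)$, every limit measure is the difference of two finite positive invariant measures.

\section{Lengths of intervals and Lyapunov exponents}\label{sec:formula}

Let $H:I\to I$ be strictly increasing and fix $0$ and $1$. We do not assume that $H$ is continuous. Put
$$J^H=[H(\min J),H(\max J)],\qquad d_H(J)=-\log|J^H|.$$
The following lemma will be used with $H$ the identity in this section, and with $H$ a candidate conjugacy in the next one.

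\begin{lemma}\label{l:key}
Let $(f,\cC)$ be a model with a choice of orders $\ell$, and suppose that $d_H\le\Lambda\tau$. Let $\phi$ be a continuous function having positive integral for every invariant probability measure. Suppose there are positive integers $N,N_1$, numbers $K,d_0\ge0$ and a function $e\ge0$ such that, whenever $x\in J$:
\begin{enumerate}[(a)]
\item if $p(x)<N$ and $\tau(J)>N_1$, then
$$|d_H(J)-d_H(f(J))-\phi(x)|\le e(x);$$
\item if $p(x)\ge N$, then
$$\Big|d_H(J)-d_H(f(J))+\Big(1-\frac1{\ell_{c(x)}}\Big)\big(d_H(f(\hJ))-d_0\big)_+\Big|\le K.$$
\end{enumerate}
Let $x\in J_0$ and $t=\tau(J_0)$, and put
$$R=2\sum_{k<t,\ p_k<N}e(x_k)+C\big(1+\#\{k<t:p_k\ge N\}\big).$$
Then $d_H(J_0)\ge\int\phi\,dS^N_{0,t}-R$. If $d_0=0$, then also $d_H(J_0)\le\int\phi\,dS^N_{0,t}+R$.

The constant $C$ depends only on $f,\phi,\Lambda,K$ and $N_1$. If $\phi>0$, it depends on $\phi$ only through an upper bound.
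\end{lemma}

\begin{proof}
In this proof we write $d$ for $d_H$ and $w$ for $w^N$, and $O(1)$ has the dependence stated for $C$. By the hypothesis on $\phi$, some average $\psi=\frac1n\sum_{j<n}\phi\circ f^j$ is everywhere positive. If $\phi>0$ we take $\psi=\phi$. Birkhoff sums of $\phi$ and of $\psi$ differ by $O(1)$.

For $0\le m\le t$, let $\cJ_m$ be the set of intervals $J\ni x_m$ with $\tau(J)\le t-m$. For $J\subset J'$ in $\cJ_m$ put
$$\Delta(J,J')=d(J)-d(J'),\qquad \Sigma_m(J,J')=\sum_{m+\tau(J')\le k<m+\tau(J)}w(m,k)\psi(x_k).$$
Let $E_m^+$ be the supremum of $\Delta-\Sigma_m$ over all such pairs, and $E_m^-$ the supremum of $\Sigma_m-\Delta$. Since $\cJ_t=\{I\}$, we have $E_t^\pm=0$. We bound $E_m^\pm$ by descending induction.

\smallskip
\noindent\emph{Runs without deep times.} Suppose that $[m,m')\subset[0,t)$ contains no deep time. For $J\in\cJ_m$ put $r=\min\{m',m+\tau(J)\}$. The definition of the weights gives
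$$\Sigma_m(J,I)-\Sigma_{m'}(f^{m'-m}(J),I)=\sum_{m\le k<r}\psi(x_k).$$
Apply (a) to the images of $J$ as long as their covering time exceeds $N_1$. At most $N_1$ steps remain before time $r$, and during these steps $0\le d\le\Lambda N_1$. Hence
$$\Big|d(J)-d(f^{m'-m}(J))-\sum_{m\le k<r}\phi(x_k)\Big|\le\sum_{m\le k<m'}e(x_k)+O(1).$$
Subtracting the same relations for $J'$, we obtain
\begin{equation}\label{e:run}
E^\pm_m\le E^\pm_{m'}+2\sum_{m\le k<m'}e(x_k)+O(1).
\end{equation}

\smallskip
\noindent\emph{Deep times.} Let $m<t$ be deep. Put $\theta=1-1/\ell_{c(x_m)}$ and
$$\Psi(a,a')=a-\theta(a-a')_+=(1-\theta)a+\theta\min\{a,a'\}.$$
This function is nondecreasing in each variable, and $\Psi(a+u,a'+u)=\Psi(a,a')+u$.

Let $J\subset J'$ be in $\cJ_m$, with marked point $x_m$. Apply (b) to $J$ and to $J'$. Since $u\mapsto(u-d_0)_+$ is $1$-Lipschitz,
$$\Delta(J,J')\ge\Delta(f(J),f(J'))-\theta\,\Delta(f(\hJ),f(\hJ'))-2K.$$
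The set $f(\hJ')$ is the union of the intersecting intervals $f(\hJ)$ and $f(J')$. So $d(f(\hJ'))$ differs from $\min\{d(f(\hJ)),d(f(J'))\}$ by at most $\log2$. It follows that
\begin{equation}\label{e:Delta}
\Delta(J,J')\ge\Psi\big(\Delta(f(J),f(J')),\,\Delta(f(J),f(\hJ))\big)-O(1).
\end{equation}
If $d_0=0$, the same computation shows that $\Delta(J,J')$ equals this value of $\Psi$ up to $O(1)$.

The sums $\Sigma_m$ obey the same recursion. Indeed, $w(m,k)=(1-\theta)w(m+1,k)$ for $m<k<m+p_m$, and $w(m,k)=w(m+1,k)$ for $k\ge m+p_m$. Put
$$a=\Sigma_{m+1}(f(J),f(J')),\qquad a'=\sum_{m+p_m\le k<m+\tau(J)}w(m+1,k)\psi(x_k).$$
Since $\psi>0$, the terms of $a$ with $k<m+p_m$ add up to $(a-a')_+$. So $\Sigma_m(J,J')=\Psi(a,a')$, apart from the term $k=m$ when $J'=I\neq J$. By \eqref{e:union}, $a'$ differs from $\Sigma_{m+1}(f(J),f(\hJ))$ by at most $q\sup\psi$. Thus
\begin{equation}\label{e:Sigma}
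\Sigma_m(J,J')=\Psi\big(\Sigma_{m+1}(f(J),f(J')),\,\Sigma_{m+1}(f(J),f(\hJ))\big)+O(1).
\end{equation}
Both $f(J)\subset f(J')$ and $f(J)\subset f(\hJ)$ are nested pairs in $\cJ_{m+1}$. Comparing \eqref{e:Delta} with \eqref{e:Sigma} and using the two properties of $\Psi$, we get $E^-_m\le E^-_{m+1}+O(1)$. If $d_0=0$, we also get $E^+_m\le E^+_{m+1}+O(1)$.

\smallskip
\noindent\emph{Conclusion.} Split $[0,t)$ into deep times and maximal runs of other times, and add the estimates. Evaluating at the pair $J_0\subset I$ proves the lemma with $\int\psi\,dS^N_{0,t}$ in place of $\int\phi\,dS^N_{0,t}$. The sequence $k\mapsto w(0,k)$ takes values in $[0,1]$ and changes at most twice for each deep time. So these two integrals differ by $O(1)\cdot(1+\#\{k<t:p_k\ge N\})$.
\end{proof}

In the next two propositions, $f\in\sA$ is topologically exact and TCE, and the weights are formed with the orders of $f$.

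\begin{proposition}\label{p:length}
Let $n_j\to\infty$, and let $y_j\in J_j$ with $t_j=\tau(J_j)=O(n_j)$. If $\sigma=\Lim n_j^{-1}S^N_{0,t_j}(y_j)$, then
$$\lim_{j\to\infty}\frac{d(J_j)}{n_j}=\chi_f(\sigma).$$
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. So we may assume that $n_j^{-1}\sum_{k<t_j}\delta_{f^k(y_j)}$ converges to a measure $\mu$. This measure is finite and invariant, and $\sigma\le\mu$.

Fix $A$ and $\eps>0$. We apply Lemma~\ref{l:key} with $H$ the identity, $\phi=\phi_A$ and $d_0=0$. The hypothesis on $\phi$ follows from Lemma~\ref{l:smooth}(2), and (b) is \eqref{e:step}. We claim that (a) holds with
$$e=\eps+C_0(\phi_A-\log|Df|),$$
where $C_0$ depends only on $f$, and $N_1$ only on $f$, $A$ and $\eps$. Let $J\ni x$ be short enough, in terms of $A$ and $\eps$. Then $\log(|f(J)|/|J|)\le\phi_A(x)+\eps$. If $\log|Df(x)|\ge-A-1$, then also $\log(|f(J)|/|J|)\ge\log|Df(x)|-\eps$. Otherwise $\phi_A(x)-\log|Df(x)|\ge1$, and \eqref{e:nonflat} gives $\log(|f(J)|/|J|)\ge\log|Df(x)|-O(1)$. This proves the claim.

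For each $N$ there is $A'\ge A$ with $\log|Df|=\phi_{A'}$ on $\{p<N\}$. The function $\phi_A-\phi_{A'}$ is continuous and lies between $0$ and $\phi_A-\log|Df|$. So Lemmas~\ref{l:key} and~\ref{l:weights}(1) give
$$\limsup_{j\to\infty}\Big|\frac{d(J_j)}{n_j}-\int\phi_A\,d\sigma^N\Big|
\le\Big(2\eps+\frac{CB}N\Big)\mu(I)+2C_0\int(\phi_A-\log|Df|)\,d\mu,$$
where $C$ does not depend on $N$. Let $N\to\infty$, then $\eps\to0$, and then $A\to\infty$. Since $\log|Df|$ is $\mu$-integrable, the proposition follows.
\end{proof}

\begin{proposition}\label{p:derivative}
Suppose that the orbit of $x$ satisfies $p_k\le Q(k+1)$ for all $k$. Let $0\le m_j\le n_j$ with $n_j\to\infty$. If $\nu=\Lim n_j^{-1}V^N_{m_j}$, then
$$\lim_{j\to\infty}\frac1{n_j}\log|Df^{m_j}(x)|=\chi_f(\nu).$$
\end{proposition}

\begin{proof}
Take $R=\Lambda(Q+2)$ and an interval $J_j\ni x$ with $d(J_j)=Rn_j$. By Lemma~\ref{l:smooth}(1), $t_j=\tau(J_j)$ is $O(n_j)$, and $t_j\ge(Q+2)n_j\ge b(m_j)$. For $k<n_j$ we have
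$$|f^k(J_j)|\le e^{-\Lambda(Q+1)n_j},\qquad\dist(x_k,\cC)\ge e^{-\Lambda Qn_j}.$$
By non-flatness, $|D^2f/Df|=O(1/\dist(\cdot,\cC))$. So for large $j$ the map $f^{m_j}$ is a diffeomorphism on $J_j$ with bounded distortion, and
$$\log|Df^{m_j}(x)|=d(J_j)-d(f^{m_j}(J_j))+O(1).$$
Apply Proposition~\ref{p:length} to $x\in J_j$ and to $x_{m_j}\in f^{m_j}(J_j)$, and recall that $V^N_{m_j}=S^N_{0,t_j}-S^N_{m_j,t_j}$.
\end{proof}

\section{Smooth maps with prescribed derivative}\label{sec:real}

\begin{proposition}\label{p:real}
Let $(f,\cC)$ be a model, let $\ell^*>1$, and let $\varphi>0$ be continuous. There are $s_0,\Lambda>0$ with the following property. Let $\ell$ be a choice of orders bounded by $\ell^*$, let $\eps>0$, and let $N_*\ge1$. Then there are a TCE map $g\in\sA$, a homeomorphism $H$ of $I$ and a number $s\ge s_0$ such that:
\begin{enumerate}[(1)]
\item $g\circ H=H\circ f$, $\Crit(g)=H(\cC)$, and $H(c)$ has order $\ell_c$ for each $c\in\cC$;
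\item $|Dg|\le e^\Lambda$, and for every $x\notin\cC$,
$$-\eps-\Big(1-\frac1{\ell_{c(x)}}\Big)\Lambda\,p(x)\,\mathbf 1_{\{p\ge N_*\}}(x)\le\log|Dg(H(x))|-s\varphi(x)\le\eps.$$
\end{enumerate}
The constant $\Lambda$ depends only on $\#\cC$, $\ell^*$, the extreme values of $\varphi$, and an upper bound for $\Lip(f)$. If all the orders are even integers and all points of $\cC$ are turning points, then $g$ is $C^\infty$.
\end{proposition}

\begin{proof}
Call \emph{laps} the closures of the components of $I\setminus\cC$. Let $\varphi_-$ and $\varphi_+$ be the minimum and the maximum of $\varphi$, and put
$$s_0=\frac{\log2}{q\varphi_+},\qquad s_1=\frac{\log(3\ell^*(\#\cC+1))}{\varphi_-},$$
$$\Lambda=\max\{s_1\varphi_+,\log\Lip(f)\},\qquad\lambda=\tfrac12s_0\varphi_-(\ell^*)^{-B}.$$
We may assume that $\eps\le\lambda/8$.

Cut each lap into at least three intervals, called \emph{pieces}, so that $s_1\varphi$ oscillates by at most $\eps$ on any four consecutive pieces. For an endpoint $a$ of a piece, put $\tilde\varphi(a)=\varphi(c)$ if $a$ belongs to a piece containing some $c\in\cC$, and $\tilde\varphi(a)=\varphi(a)$ otherwise. Let $N\ge N_*$ be a large integer, greater than the covering time of every piece, and put $\delta=e^{-\Lambda N}$. The value of $N$ will be fixed in Step~2.

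\smallskip
\noindent\emph{Step 1. A fixed point.} Let $\cH$ be the set of functions $H:I\to I$ fixing $0$ and $1$ such that
$$H(y)-H(x)\ge e^{-\Lambda\tau([x,y])}\quad\text{for all }x<y.$$
This set is convex, and it is compact for the topology of pointwise convergence. By \eqref{e:lip} it contains the identity.

Fix a smooth function $\eta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Fix also a smooth function $\gamma$ on $[0,\infty)$ with $\gamma(u)=u$ near $0$ and
$$\min\{u,1\}\le\gamma(u)\le\min\{2u,1\}.$$
For $H\in\cH$ and a lap $L$, define a smooth function $\Phi_L$ on $f(L)^H$ as follows: for each piece $[a,a']\subset L$ and $u\in[0,1]$,
$$\Phi_L\big((1-u)H(f(a))+uH(f(a'))\big)=(1-\eta(u))\tilde\varphi(a)+\eta(u)\tilde\varphi(a').$$
For $s\ge0$ define a density on $f(L)^H$ by
\begin{equation}\label{e:rho}
\rho_L(z)=e^{-s\Phi_L(z)}\prod_{c\in\cC\cap L}\gamma\Big(\frac{|z-H(f(c))|}\delta\Big)^{-(1-1/\ell_c)}.
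\end{equation}
Let $Y$ be the piece of $L$ containing $c$. Since $|f(Y)^H|>\delta$, the factor corresponding to $c$ differs from $1$ only on $f(Y)^H$. On that interval $\Phi_L=\varphi(c)$.

The total mass $Z(s)=\sum_L\int\rho_L\,dz$ is continuous and strictly decreasing in $s$. We have $Z(0)\ge1$ because $f$ is onto, and
$$Z(s_1)\le(\#\cC+1)(1+2\ell^*\delta)e^{-s_1\varphi_-}\le1.$$
So there is a unique $s=s(H)\in[0,s_1]$ with $Z(s)=1$. We use this value of $s$.

Divide $I$ into intervals $L^*$ of lengths $\int\rho_L\,dz$, arranged in the same order as the laps. Let $G_H$ map $L^*$ bijectively onto $f(L)^H$, with the orientation of $f|_L$, in such a way that the inverse has derivative $\pm\rho_L$. Then $G_H$ is continuous and $|DG_H|\le e^{s\varphi_+}\le e^\Lambda$. Define
$$\cP H(x)=(G_H|_{L^*})^{-1}\big(H(f(x))\big)\qquad(x\in L).$$
The function $\cP H$ is strictly increasing, fixes $0$ and $1$, and satisfies $G_H\circ\cP H=H\circ f$. Hence $G_H(J^{\cP H})\supset f(J)^H$, and for $J\ne I$,
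$$|J^{\cP H}|\ge e^{-\Lambda}|f(J)^H|\ge e^{-\Lambda\tau(J)}.$$
So $\cP$ maps $\cH$ into itself. For each $x$, the number $\cP H(x)$ is a continuous function of finitely many values of $H$, namely those at $f(x)$ and at the images of the endpoints of the pieces. Thus $\cP$ is continuous, and by the Schauder--Tychonoff theorem it has a fixed point $H$.

Put $g=G_H$, so that $g\circ H=H\circ f$. The map $g$ is $C^\infty$ with nonzero derivative outside $H(\cC)$. Near $H(c)$, integrating \eqref{e:rho} gives
$$|g(y)-g(H(c))|=a_c|y-H(c)|^{\ell_c},$$
with the same constant $a_c>0$ on both sides. So $g$ has the required smoothness and orders.

The iterate $g^q$ maps both $[0,\frac12]^H$ and $[\frac12,1]^H$ onto $I$, and one of these intervals has length at most $\frac12$. Hence $e^{qs\varphi_+}\ge2$, that is, $s\ge s_0$.

To check (2), let $x\in L$. We have $|s\Phi_L(H(f(x)))-s\varphi(x)|\le\eps$. For $c\in\cC\cap L$,
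\begin{equation}\label{e:zone}
|H(f(x))-H(f(c))|\ge e^{-\Lambda\tau([x,c])}.
\end{equation}
So the factor of $c$ in \eqref{e:rho} equals $1$ at $H(f(x))$ unless $\tau([x,c])>N$. In that case $c=c(x)$ and $p(x)>N_*$, and the value of $\gamma$ is at least $e^{-\Lambda p(x)}$. This proves (2).

\smallskip
\noindent\emph{Step 2. Exponential shrinking.} We show that, for a suitable $N$, there is $C'$ with
\begin{equation}\label{e:shrink}
d_H(J)\ge\lambda\tau(J)-C'\quad\text{for every interval }J.
\end{equation}
To do so we verify the hypotheses of Lemma~\ref{l:key}, with $\phi=s\varphi$ and $d_0=\log(1/\delta)$.

Choose $N_0$ so that every interval with covering time at least $N_0-q$ is shorter than every piece. We claim that the inequality in (b) holds whenever $p(x)\ge N_0$, with a constant $K$ independent of $N$ and $H$. If $\tau(J)<N_0$, all its terms are bounded by $\Lambda N_0$. Otherwise \eqref{e:union} shows that $\hJ$ lies in the union of the pieces containing $c=c(x)$. On the corresponding intervals,
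$$\rho_L(z)\asymp\omega(\zeta):=\max\{1,\delta/\zeta\}^{1-1/\ell_c},\qquad\zeta=|z-H(f(c))|.$$
The function $\omega$ is nonincreasing. Its mean on an interval $[\zeta_1,\zeta_2]$ lies between $\omega(\zeta_2)$ and its mean on $[0,\zeta_2]$, which is at most $\ell_c\,\omega(\zeta_2)$. If $J$ lies on one side of $c$, it follows that
$$|J^H|\asymp|f(J)^H|\cdot\omega\big(|f(\hJ)^H|\big).$$
If $c$ is interior to $J$, we get the same estimate by adding the two sides, because $\zeta\omega(\zeta)$ is increasing. Taking logarithms proves the claim.

Next let $N_0+q\le N_1<N$, and let $x\in J$ with $p(x)<N$ and $\tau(J)>N_1$. Suppose first that $p(x)<N_1-q$. By \eqref{e:union}, $\tau([y,c])<N$ for all $y\in J$ and $c\in\cC$. So $J$ lies in one lap $L$, and by \eqref{e:zone} we have $\rho_L=e^{-s\Phi_L}$ on $f(J)^H$. As $J$ meets at most two pieces,
$$|d_H(J)-d_H(f(J))-s\varphi(x)|\le\eps.$$
Suppose now that $p(x)\ge N_1-q$. Then the claim applies, and $d_H(f(\hJ))\le\Lambda p(x)<d_0$. So the same expression is at most $K+\Lambda$. Thus (a) holds with $e=\eps+(K+\Lambda)\mathbf 1_{\{p\ge N_1-q\}}$.

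With $t=\tau(J)$, Lemmas~\ref{l:key} and~\ref{l:weights} now give
$$d_H(J)\ge2\lambda t-2\eps t-2(K+\Lambda)\Big(\frac{Bt}{N_1-q}+N_1\Big)-C\Big(1+\frac{Bt}N+N\Big).$$
Here $C$ depends on $N_1$, but not on $N$ or $H$. Choose $N_1$ so that $2(K+\Lambda)B/(N_1-q)\le\lambda/4$, and then $N$ so that $CB/N\le\lambda/4$. This proves \eqref{e:shrink}.

\smallskip
\noindent\emph{Step 3. Conclusion.} As $|J|\to0$ we have $\tau(J)\to\infty$. So \eqref{e:shrink} shows that $H$ is continuous, and hence a homeomorphism. In particular $g$ is topologically exact. Inequality \eqref{e:shrink} now says that an interval with covering time $t$ for $g$ has length at most $e^{C'-\lambda t}$. This gives exponential shrinking of components.

Let $y$ be a periodic point of $g$ of period $n$, and let $M>\max\{1,|Dg^n(y)|\}$. For small $r$ and every $k$, the map $g^{kn}$ sends $\overline B(y,rM^{-k})$ into $\overline B(y,r)\ne I$. Hence $rM^{-k}\le e^{C'-\lambda kn}$ for all $k$, and $M\ge e^{\lambda n}$. It follows that $|Dg^n(y)|\ge e^{\lambda n}>1$. So $g\in\sA$, and $g$ is TCE by Lemma~\ref{l:RL}.
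\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{l:smooth}, $(f,\Crit(f))$ is a model. So $[f]_\ell$ is nonempty by Proposition~\ref{p:real}.

Let $g\in[f]_\ell$, with conjugacy $h$. Then $g$ is topologically exact and TCE, and $h$ preserves covering times. Let $\nu$ be the $\ell$-limit measure given by a critical value $v$ and a sequence $(n_j)$. Proposition~\ref{p:derivative}, applied to $g$, gives
\begin{equation}\label{e:formula}
\lim_{j\to\infty}\frac1{n_j}\log|Dg^{n_j}(h(v))|=\chi_g(h_*\nu).
\end{equation}

Assume property~2. Given $g$ and $v$, choose $(n_j)$ realizing the lower Lyapunov exponent of $h(v)$, and pass to a subsequence defining a limit measure $\nu$. Since $h_*\nu$ is a nonzero positive invariant measure, Lemma~\ref{l:smooth}(2) shows that \eqref{e:formula} is positive. So $g$ is CE.

Assume that property~2 fails for a limit measure $\nu$. If $\nu=0$, then by \eqref{e:formula} no map in $[f]_\ell$ is CE. If $\nu$ is not positive, there is a continuous function $\varphi>0$ with $\int\varphi\,d\nu<0$. The total variation $|\nu|$ is dominated by a finite invariant measure, so $p$ is $|\nu|$-integrable by Lemma~\ref{l:smooth}(2). The map $g\in[f]_\ell$ given by Proposition~\ref{p:real} satisfies
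$$\chi_g(H_*\nu)\le s_0\int\varphi\,d\nu+\eps|\nu|(I)+\Lambda\int_{\{p\ge N_*\}}p\,d|\nu|.$$
Since $s_0$ and $\Lambda$ do not depend on $\eps$ or $N_*$, this is negative for small $\eps$ and large $N_*$. By \eqref{e:formula}, the critical value $H(v)$ has negative lower Lyapunov exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
We first bound the returns of $c$ to itself. The number $\rho=|f^n(c)-c|$ is positive, because $c$ is not periodic. If $\rho<1/4$, exactness shows that $f^n$ does not map $\overline B(c,2\rho)$ into itself. Hence $\rho\le\mathrm{const}\cdot e^{\Lambda n}\rho^{\ell_c}$, and $\rho$ is bounded below by an exponential in $n$. Together with the hypothesis, this gives $p_k\le Q(k+1)$ along the orbit $(x_k)$ of $v=f(c)$, for some $Q$.

Put $a_n=\log|Df^n(v)|$ and $\chi=\liminf a_n/n$. Choose a sequence $n=n_j$ along which $a_n/n\to\chi$. We drop the index $j$, and write $b=b(n)$ and $\ell^*=\max_{c'\in\cC}\ell_{c'}$. By Proposition~\ref{p:derivative}, $\chi=\chi_f(\Lim V_n^N/n)$, which is finite. We may assume that $(b-n)/n$ converges.

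If its limit is $0$, then $\Lim V^N_n/n=\Lim S^N_{0,n}/n$. This is a positive invariant measure, of mass at least $(\ell^*)^{-B}$ by Lemma~\ref{l:weights}. So $\chi>0$ by Lemma~\ref{l:smooth}(2).

Suppose the limit is positive. Write $b=i+p_i$ with $i<n$, and put $P=i+1$. Then $p_i$ is at least a fixed multiple of $n$. For $c'\ne c$ we have $\max_{k<n}\tau([x_k,c'])=o(n)$, so $c(x_i)=c$ for large $j$. Since $p_i\le QP$, we may assume that $P/n\to\kappa\in(0,1]$.

The interval $f^{n-i}([x_i,c])$ has covering time $b-n$. It contains both $x_n$ and $f^{n-i}(c)=x_{n-P}$. Applying Proposition~\ref{p:length} to this interval with each of the two base points, we get
$$\chi_f\big(\Lim S^N_{n,b}/n\big)=\chi_f\big(\Lim S^N_{n-P,b-P}/n\big).$$
Moreover $V^N_n-V^N_{n-P}=S^N_{n-P,b}-S^N_{n,b}$. So Proposition~\ref{p:derivative} gives
$$\lim\frac{a_n-a_{n-P}}n=\chi_f(\sigma),\quad\text{where}\quad\sigma=\Lim\frac1n\big(S^N_{n-P,b}-S^N_{n-P,b-P}\big).$$
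The measure $\sigma$ is invariant and positive. We have $b-n+P\le(Q+1)P$. So Lemma~\ref{l:weights}(2), applied to the orbit of $x_{n-P}$, shows that $\sigma(I)\ge\kappa(\ell^*)^{-B(Q+1)}>0$. Hence $\chi_f(\sigma)>0$.

On the other hand, the definition of $\chi$ gives $\liminf a_{n-P}/n\ge(1-\kappa)\chi$. Therefore $\kappa\chi\ge\chi_f(\sigma)>0$, which proves the first assertion. The second follows, because CE implies TCE, and both TCE and subexponential approach pass to conjugate maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:some}]
Necessity was shown in Section~\ref{sec:prelim}. Conversely, suppose that $f$ is TCE and that $p_k\le Q(k+1)$ along the orbit of each critical value $v$, with $Q$ an integer. Taking $t=(Q+1)n$ in \eqref{e:B} gives $\sum_{k<n}p_k\le B(Q+1)n$.

Apply Proposition~\ref{p:real} with $\varphi=1$, $\ell^*=2$, $\eps=s_0/2$, and all orders equal to a number $\ell_0\in(1,2]$. We obtain
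$$\frac1n\log|Dg^n(H(v))|\ge\frac{s_0}2-\Big(1-\frac1{\ell_0}\Big)\Lambda B(Q+1).$$
The right-hand side is positive when $\ell_0$ is close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For $v\in[0,\frac13]$, let $T$ be affine on each interval $L_i=[\frac{i-1}6,\frac i6]$, with values
$$1,\ 0,\ 1,\ \tfrac17,\ 1,\ v,\ 1\quad\text{at the points}\quad0,\ \tfrac16,\ \dots,\ \tfrac56,\ 1.$$
Let $\cC$ be the set of its five turning points, and put $c=\frac56$ and $c'=\frac12$. The points $\frac17\in L_1$, $\frac15\in L_2$ and $1$ are fixed. All slopes have absolute value between $4$ and $6$. So an interval at least doubles in length until it contains some $L_i$, and after that it covers $I$ within three steps. Hence $T$ is topologically exact.

Fix $a\in\{1,2\}$ and $\alpha\in(0,1]$. For $j\ge1$ put $n_j=10^{j^2}$ and $m_j=2\lfloor\alpha n_j/2\rfloor$. Choose $v$ so that $x_k=T^k(v)$ lies in
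\begin{itemize}
\item $L_3$, if $k=n_j$;
\item $L_1$, if $n_j<k\le n_j+m_j$;
\item $L_2$, if $k=n_j+m_j+1$;
\item $L_a$, for all other $k\ge0$.
\end{itemize}
Such a point exists. Indeed, the first three branches do not depend on $v$, and $T(L_1)=T(L_2)=I$. Moreover $T(L_3)=[\frac17,1]$ contains the pull-back of $L_2$ by any even iterate of $T|_{L_1}$.

The orbit of $v$ stays in $[0,\frac12]$. Every turning point other than $c$ and $c'$ eventually maps to $1$, and $T(c')=\frac17$. So no turning point is recurrent, and the orbit of $v$ accumulates on no turning point other than $c'$.

We check \eqref{e:B}. Take $r>0$ with $|T^n(c_0)-c_0|>2r$ for all $c_0\in\cC$ and $n\ge1$. Take $N_0$ such that $\tau(J)>N_0$ implies $|J|\le r$. Consider an arbitrary orbit $(y_i)$. Suppose that $i<i'<k$, that $c(y_i)=c(y_{i'})=c_0$, and that both $i+p(y_i)$ and $i'+p(y_{i'})$ exceed $k+N_0$. Then $T^{i'-i}([y_i,c_0])$ and $[y_{i'},c_0]$ intersect and have length at most $r$. This contradicts the choice of $r$. So each $k$ lies in at most five of the intervals $(i,i+p(y_i)-N_0)$, and \eqref{e:B} holds with $B=N_0+6$. Thus $(T,\cC)$ is a model, and Proposition~\ref{p:real} realizes it in $\sA$ with arbitrary orders.

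Along the orbit of $v$ we have $p_{n_j}=m_j+O(1)$, and $p_k$ is bounded at the other times. So for large $N$ the deep times are the $n_j$ with $j\ge j_0(N)$, and their bound periods are disjoint. Put $\theta=1-1/\ell_{c'}$. For $n_j<n\le n_{j+1}$,
$$V^N_n=\sum_{k<n}\delta_{x_k}-\theta\sum_{j_0\le i\le j}\ \sum_{n_i<k<n_i+p_{n_i}}\delta_{x_k}.$$
Hence every limit measure of $v$ has the form $\mu-\theta u\,\delta_{1/7}$, where $0\le u\le\alpha$ and $\mu$ is a probability measure on $\{\frac17,\frac15\}$. The limit measures of the other critical values are $\delta_1$ and $\delta_{1/7}$.

If $a=1$, then $\mu=\delta_{1/7}$ and $\theta u<1$. So for every choice of orders, all limit measures are nonzero and positive. Since $p_{n_j}/n_j\to\alpha>0$, the orbit of $c$ does not approach $c'$ subexponentially. Part~2 follows from Theorem~\ref{thm:main}.

Now let $a=2$, and let all orders be $2$. The times $n_j+1$ give the limit measure $\delta_{1/5}-\frac\alpha2\delta_{1/7}$, which is not positive. The proof of Theorem~\ref{thm:main} then produces a $C^\infty$ realization that is not CE.

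On the other hand, apply Proposition~\ref{p:real} with $\varphi=1$, $\eps<s_0/4$, and $N_*$ larger than the values of $p$ at $\frac17$, $\frac15$ and $1$. Every limit measure is carried by these three points, and has total mass at least $\frac12$ and total variation at most $2$. By \eqref{e:formula}, the critical values of the resulting map $g$ have lower exponent at least $s_0/2-2\eps>0$. So $g$ is CE. Finally, $\dist(g^k(H(v)),\Crit(g))\ge e^{-\Lambda p_k}$, where $\Lambda$ does not depend on $\alpha$. Choosing $\alpha<\beta/\Lambda$ proves part~1.
\end{proof}

\appendix
\section{Rational maps}\label{sec:rational}

Let $f$ be a rational map of degree at least two. Let $X$ be its Julia set, and let $\cC$ be the set of critical points in $X$. We use the spherical metric, scaled to have diameter $1$. By \cite[Main Theorem]{PrzRivSmi03}, TCE is a topological invariant, and it is equivalent to the following property: there are $r,\lambda>0$ such that for $x\in X$ and $n\ge1$, all components of $f^{-n}(B(x,r))$ have diameter at most $e^{-\lambda n}$.

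The next theorem contains the implications from TCE to CE in \cite{Prz00,Li17,Byl22} that were recalled in the introduction.

\begin{theorem}\label{thm:rational}
Let $f$ be a TCE rational map, and let $c\in\cC$ be a point whose orbit approaches every point of $\cC\setminus\{c\}$ subexponentially. Then
$$\liminf_{n\to\infty}\frac1n\log|Df^n(f(c))|>0.$$
The hypotheses are preserved by topological conjugacies between rational maps of the sphere.
\end{theorem}

\begin{proof}
Decrease $r$ so that the critical points outside $X$ are at distance more than $2r$ from $X$. For a continuum $Y$ meeting $X$, let $|Y|$ be its diameter. Put $\langle Y\rangle=Y$ if $|Y|<r$, and $\langle Y\rangle=\widehat{\mathbb C}$ otherwise.

We make the following replacements in the real argument. Marked points and invariant measures are taken on $X$, and the order of a critical point is its local degree. An ``interval'' is a set $\langle Y\rangle$ with $Y$ nondegenerate, and $\widehat{\mathbb C}$ plays the role of $I$. The segment $[x,c']$ is $\langle Y\rangle$ for a shortest arc $Y$ from $x$ to $c'$. Images and unions are followed by the operation $\langle\cdot\rangle$.

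Then $\tau(J)$ is the first time at which the diameter reaches $r$. Lemma~\ref{l:smooth}(1) follows from exponential shrinking and the Lipschitz bound. Inequality \eqref{e:union} holds with $q=\max\{\tau(J):|J|\ge r/2\}$. For intersecting $J$ and $J'$ we have $d(J\cup J')=\min\{d(J),d(J')\}+O(1)$.

Estimate \eqref{e:nonflat} also holds. Only the lower bound for $|f(J)|$ with $J$ close to a critical point $c'$ needs comment. Let $z\in J$ be farthest from $c'$. The map $f$ is univalent with bounded distortion on a disc about $z$ of radius comparable to $\dist(z,c')$. Since $|J|\le2\dist(z,c')$, this disc contains a subcontinuum of $J$ of diameter comparable to $|J|$. This gives the bound.

The remaining metric facts used in Sections~\ref{sec:prelim} and~\ref{sec:formula} are local estimates, valid for continua. First, for small $J\ni x$ the ratio $|f(J)|/|J|$ is at most the supremum of $|Df|$ on $\overline B(x,|J|)$. Second, away from $\cC$ this ratio tends uniformly to $|Df(x)|$ as $|J|\to0$. Third, the gradient of $\log|Df|$ is $O(1/\dist(\cdot,\cC))$ near $X$. So Lemmas~\ref{l:smooth}, \ref{l:weights} and~\ref{l:key} (with $d_H=d$) and Propositions~\ref{p:length} and~\ref{p:derivative} hold with the same proofs, the sets $J_j$ in the last one being discs. The proof of Theorem~\ref{thm:cross} applies as well, because no iterate of $f$ maps a small disc about $c\in X$ into itself.

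A conjugacy preserves the Julia set, the critical points and TCE. By uniform continuity it changes $\tau$ by a bounded amount. By Lemma~\ref{l:smooth}(1), it is therefore bi-H\"older on the Julia set, and so it preserves subexponential approach.
\end{proof}

\end{document}
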